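# Separating First-Order Quantifier Prefixes on Finite Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a nonempty word over $\{\exists,\forall\}$. We construct a prenex sentence with prefix $p$, over one binary relation, such that every first-order sentence equivalent to it on finite structures has a chain of nested quantifiers containing $p$ as a subsequence. This holds even if the second sentence may use arbitrary built-in relations. Two consequences follow. First, the prefix conjecture of Grädel and McColm is true in the finite, which answers a question of Rosen. Second, He's quantifier structure hierarchy stays strict with any built-in relations, and prenex sentences witness its separations.

## 1. Introduction

Quantifiers are the basic resource of first-order (FO) logic. Their pattern determines the classical decidable fragments, and on finite structures it describes the shape of a constant-depth circuit. It is therefore natural to ask when one pattern can replace another. Adding dummy quantifiers shows that a prefix $q$ can replace a prefix $p$ whenever $p$ is a subsequence of $q$. The question is whether there are any other cases.

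Walkoe [14] separated distinct prefixes of equal length, and Keisler and Walkoe [8] did so on finite structures. Chandra and Harel [2] proved that the alternation hierarchy is strict on finite digraphs, and Sipser's theorem [13] is the counterpart for circuits. Grädel and McColm [5] conjectured that dummy quantifiers account for all inclusions between prefix classes. Rosen [11] proved this, already for a single binary relation. His proof uses infinite structures, and he asked whether the result holds in the finite.

The closest earlier work on this question is by He [7]. He classifies sentences by the quantifier words on the branches of their syntax trees, and proves that the resulting *quantifier structure hierarchy* is strict on finite structures, even ordered ones. His separating sentences need not be prenex sentences with the prescribed prefix. He obtains special cases of the finite Grädel–McColm conjecture and records the general case as open.

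Our main result (Theorem 3.1) settles the conjecture in a stronger form. For each $p$ we give a prenex sentence $\varphi_p$ about digraphs. No sentence whose branches all avoid $p$ is equivalent to $\varphi_p$ in the finite, even with the help of an order, arithmetic, or any other built-in relations.

There are two difficulties. A digraph on $n$ vertices holds only $n^2$ bits, yet it must force a search through $n^a$ tuples for every block of $a$ equal quantifiers. Moreover, a sentence avoiding $p$ may have more alternations than $\varphi_p$, and may even be $\neg\varphi_p$, so it cannot be made trivial by a restriction that keeps $\varphi_p$ alive. We handle the first difficulty by hiding a zero-sum tuple in a clique problem. We handle the second by bounding only the probability that a formula changes from false to true.

The encoding of zero sums by cliques is due to Abboud, Lewi and Williams [1]. The underlying graphs, which have many almost complete cliques and few complete ones, are related to those of Gowers and Janzer [4]. The principle that a shallow circuit rarely depends on every part of a planted pattern comes from Rossman [12], and Lemma 3.5 is a variant of it. Recent constant-depth lower bounds for zero-sum and clique problems appear in [3, 9, 15]. These results limit the size of a circuit. Here any polynomial size is allowed, and only the order of the quantifiers is limited.

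The consequences for prefix classes and for He's hierarchy are drawn in Section 4.

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$. A *digraph* is a finite nonempty structure with one binary relation $E$; loops are allowed. A formula may also contain *built-in* relation symbols. Their interpretation on $[n]$ is arbitrary, but does not depend on $E$.

Formulas are in negation normal form, built from literals by binary $\wedge,\vee$ and the quantifiers. By $\neg\chi$ we mean the normal form of the negation. A *prefix* is a word over $\{\exists,\forall\}$, and $\mathrm{FO}(p)$ is the set of prenex sentences over $\{E\}$ with prefix $p$. We write $p\preceq q$ if $p$ is a subsequence of $q$, and $\bar p$ for $p$ with its two letters exchanged.

A *branch* of a formula is a path from the root of its syntax tree to a literal. The *word* of the branch lists the quantifiers on it. A formula *avoids* $p$ if no branch has a word $q$ with $p\preceq q$. Clearly $\chi$ avoids $p$ if and only if $\neg\chi$ avoids $\bar p$.

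A *$\theta$-random restriction* leaves each Boolean variable free with probability $\theta$ and otherwise gives it a uniform value, independently. We use the switching lemma in its decision tree form.

**Theorem 2.1** (Håstad [6]; see [10, Section 4.4]). *There is a constant $c_0\ge1$ such that, under a $\theta$-random restriction, a CNF or DNF of width at most $h$ has decision tree depth at least $h$ with probability at most $(c_0\theta h)^h$.*

**Lemma 2.2.** *Let $f$ be computed by an AND/OR formula of depth at most $\Delta$ with $L$ gates, each input of which is a function of at most $h$ variables. Under a $(2c_0h)^{-\Delta}$-random restriction, $f$ has a decision tree of depth at most $h$, except with probability at most $L2^{-h}$.*

*Proof.* A gate whose inputs have decision trees of depth at most $h$ is a CNF or DNF of width at most $h$. Apply $\Delta$ successive $(2c_0h)^{-1}$-random restrictions, and use Theorem 2.1 in round $i$ for the gates of height $i$. ∎

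The next lemma is the carry and squaring trick of [1]. We include the proof.

**Lemma 2.3.** *Let $K\ge2$ and $\mathbb A=\mathbb Z_Q^{\,r}$. There are a set $T$ of at most $K^r(2rK^2Q^2+1)^{K^2}$ tags, and relations $C^\tau_{ij}\subseteq\mathbb A^2$ for $\tau\in T$ and $1\le i<j\le K$, such that*

$$y_1+\dots+y_K=0\iff\text{some }\tau\in T\text{ has }(y_i,y_j)\in C^\tau_{ij}\text{ for all }i<j .$$

*Proof.* Represent the elements of $\mathbb A$ by vectors in $\{0,\dots,Q-1\}^r$. A tag is a pair $(c,\Gamma)$. Here $c\in\{0,\dots,K-1\}^r$, and $\Gamma$ is a symmetric integer $K\times K$ matrix whose entries sum to zero and have absolute value at most $rK^2Q^2$. Put $\tilde y=Ky-Qc$. Let $(y_i,y_j)\in C^\tau_{ij}$ if the Gram matrix of $\tilde y_i,\tilde y_j$ is the submatrix of $\Gamma$ on $\{i,j\}$.

If all pairs are related, then $\|\sum\tilde y_i\|^2=\sum_{i,j}\Gamma_{ij}=0$. Hence $\sum y_i=Qc$, which is zero in $\mathbb A$. Conversely, if $\sum y_i=Qc$, take for $\Gamma$ the Gram matrix of the $\tilde y_i$. ∎

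## 3. Trees of Cliques and FO

This section proves the following theorem.

**Theorem 3.1.** *For every nonempty prefix $p$ there is $\varphi_p\in\mathrm{FO}(p)$ with the following property. Let $\psi$ be a sentence that avoids $p$ and may contain built-in symbols. Then for infinitely many $n$, under every interpretation of these symbols on $[n]$, the sentences $\psi$ and $\varphi_p$ disagree on some digraph with vertex set $[n]$.*

By taking negations we may assume that $p$ starts with $\exists$. Write

$$p=\exists^{a_1}\forall^{a_2}\exists^{a_3}\cdots,$$

with $d$ nonempty blocks and total length $k$.

### 3.1. The sentence and its models

Let $x\sim x'$ abbreviate $x\ne x'\wedge E(x,x')\wedge E(x',x)$. Let $x\rhd x'$ abbreviate $E(x,x')\wedge\neg E(x',x)$. For $b\in[d]$ let $\bar x_b$ be a tuple of $a_b$ variables.

The quantifier-free formula $\gamma_b$ says that the entries of $\bar x_b$ are pairwise $\sim$-related. In addition, $\gamma_1$ says that they all have loops. For $b>1$, it says in addition that $x\rhd x'$ for all $x$ in $\bar x_{b-1}$ and $x'$ in $\bar x_b$. We let $\varphi_p$ be the prenex form of

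$$\exists\bar x_1\Big(\gamma_1\wedge\neg\exists\bar x_2\big(\gamma_2\wedge\neg\exists\bar x_3(\cdots\neg\exists\bar x_d\,\gamma_d)\big)\Big).$$

Its prefix is exactly $p$.

*(Parameters.)* Let $\ell$ be an integer tending to infinity. Implicit constants may depend on $p$ and on the formula under discussion, but on nothing else. Put

$$m_b=2^{6^{b-1}\ell^2},\qquad M=m_d,\qquad t_b=2k\cdot6^{d-b},\qquad K_b=a_bt_b .$$

Let $\mathbb A=\mathbb Z_Q^{\,r}$ with $Q=2^\ell$ and $r=(2k^2+2)6^{d-1}\ell$. Then

$$m_{b+1}=m_b^6,\qquad m_b^{t_b}=M^{2k},\qquad m_b^{K_b}=M^{2ka_b},\qquad|\mathbb A|=M^{2k^2+2}.$$

Let $T_b$ be the set of tags given by Lemma 2.3 for $K_b$. We have $|T_b|=2^{O(\ell)}\le m_1$ for large $\ell$. We omit the subscript $b$ when the level is clear.

*(The tree.)* At level $b\in[d]$, a *slot* is a pair $(j,i)\in[K]\times[m]$, and $j$ is its *sort*. A *link* consists of a tag in $T$ and two slots of different sorts, its *ends*. A *choice* is a pair $(\tau,u)\in T\times[m]^K$. It *uses* the links that have tag $\tau$ and both ends among the slots $(j,u_j)$.

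Consider the rooted tree whose root has level $1$, in which every node of level $b\le d$ has one child for each link of level $b$. The nodes of level $d+1$ are leaves. There are $O(m_b^3)$ links at level $b$, so the number of inner nodes is $O(\prod_{b<d}m_b^3)=O(M)$.

Suppose that each leaf is given a bit, its *value*. An inner node has value $1$ if there is a choice all of whose links lead to children of value $0$. Otherwise it has value $0$.

*(The digraph.)* Split the $K$ sorts of level $b$ into $a$ *parts* of size $t$. Every inner node $v$ has its own *pool* $P(v)$ of vertices. A vertex of $P(v)$ consists of a tag, a part, and one slot of each sort in this part. We say that it *names* these $t$ slots.

The vertex set is the disjoint union of the pools, and we identify it with $[n]$. A pool has $O(M^{2k+1})$ vertices, so $n=O(M^{2k+2})$. Since $(2k+2)(a_b-1)\le2ka_b-2$, we get

$$n^{a_b-1}=O\big(m_b^{K_b}/M^2\big).\tag{1}$$

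Call a link of a level-$d$ node *open* if its leaf has bit $0$. A vertex of level $d$ is *live* if all links with its tag between two slots that it names are open. Vertices of the other levels are always live. The arcs are the following.

1. Two vertices of one pool with the same tag and different parts are joined in both directions. At level $d$ we also require that all links with this tag between a slot named by the first and a slot named by the second are open.
2. Let the inner node $v'$ be the child of $v$ along a link $c$. There is an arc from $x\in P(v)$ to every live vertex of $P(v')$ if $x$ has the tag of $c$ and names each end of $c$ whose sort lies in the part of $x$.
3. Every live vertex in the pool of the root has a loop.

**Lemma 3.2.**

*a) The digraph satisfies $\varphi_p$ if and only if the root has value $1$.*

*b) Each atom $E(x,x')$ is either independent of the bits, or depends only on the links of one level-$d$ node that have both ends in a fixed set of slots. This set has at most one slot of each sort.*

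*Proof.* Part b) is immediate from the rules.

For a), note that $\sim$ holds only inside a pool, and $\rhd$ only from a pool to the pool of a child. A tuple of $a_b$ live, pairwise $\sim$-related vertices in a pool of level $b$ has a common tag and one vertex in each part. It therefore determines a choice. For $b<d$ every choice arises in this way. For $b=d$ exactly those choices arise whose links are all open.

For $b<d$, all entries of such a tuple satisfy $x\rhd x'$ exactly when $x'$ is a live vertex in the pool of a child along a link used by the choice. By downward induction on $b$, the subformula starting with $\exists\bar x_{b+1}$ thus holds for the tuple if and only if one of these children has value $1$. Finally, $\gamma_1$ selects the tuples of live vertices in the pool of the root. ∎

### 3.2. Planting

We define *states* of level $b$, a distribution $\nu_b$ on them, and a random operation $z\mapsto z^+$ called *planting*. The law of $z^+$ for $z\sim\nu_b$ is denoted by $\nu_b^+$.

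A state of level $d+1$ is a bit. The distribution $\nu_{d+1}$ is concentrated on $0$, and planting turns the bit into $1$.

A state of level $b\le d$ gives each slot a *label* in $\mathbb A\cup\{\bot\}$, and each link a state of level $b+1$, its *content*. A link with tag $\tau$ and ends of sorts $i<j$ is *tight* if the labels of its ends form a pair in $C^\tau_{ij}$. In particular, a link with an end labelled $\bot$ is not tight. The *filling rule* draws the content of a tight link from $\nu_{b+1}$, and the content of any other link from $\nu^+_{b+1}$.

- Under $\nu_b$ the labels are independent. Each is $\bot$ with probability $1/2$, and uniform in $\mathbb A$ otherwise. The contents are then drawn independently by the filling rule.
- To plant, choose $u\in[m]^K$ uniformly, and $y\in\mathbb A^K$ uniformly subject to $\sum y_j=0$. Give each slot $(j,u_j)$ the label $y_j$. Redraw independently, by the filling rule, the content of every link with an end among these slots.

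Under both $\nu_b$ and $\nu_b^+$, the contents are independent given the labels and obey the filling rule. A state placed at a node determines the bits of the leaves below it. The labels are not visible in the digraph.

**Lemma 3.3.** *With probability $1-o(1)$ the root has value $0$ under $\nu_1$, and value $1$ under $\nu_1^+$.*

*Proof.* Generate the state from the root downwards, so that each node is drawn from either $\nu$ or $\nu^+$. Call a node *solvable* if it has $K$ slots of distinct sorts with labels in $\mathbb A$ summing to zero. An inner node drawn from $\nu^+$ is solvable. One drawn from $\nu$ is solvable with probability at most $m^K/|\mathbb A|\le M^{-2}$.

There are $O(M)$ inner nodes, so with probability $1-o(1)$ the solvable ones are exactly those drawn from $\nu^+$. In this case a node has value $1$ if and only if it was drawn from $\nu^+$. This holds for the leaves. If it holds for the children of a node, then its children of value $0$ are those along tight links. By Lemma 2.3, the node then has value $1$ exactly when it is solvable. ∎

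An *instance* of a formula $\chi$ at level $b$ is obtained by fixing the built-in relations, the values of the free variables, a node $v$ of level $b$, and the bits of all leaves not below $v$. It is a Boolean function of the state at $v$.

Expanding the quantifiers over $[n]$ turns an instance into an AND/OR formula of constant depth and size $n^{O(1)}$. We call all nodes of this formula, including the literals, its *gates*. Each gate is an instance of a subformula.

A quantity is *negligible* if it is $O(M^{-c})$ for every constant $c$. A statement holds for *almost all* states of level $b$ if the exceptions have negligible $\nu_b$-measure, with a bound that is uniform over instances. We may take unions of $M^{O(1)}$ exceptional sets. By Markov's inequality, an event of negligible probability has conditional probability at most $M^{-c}$ given $z$, for almost all $z$ and any fixed $c$.

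Let $p^{(b)}=\exists^{a_b}\forall^{a_{b+1}}\exists^{a_{b+2}}\cdots$ consist of the blocks of $p$ from the $b$-th on, dualized if necessary.

**Proposition 3.4.** *Let $b\in[d]$, let $\chi$ avoid $p^{(b)}$, and let $g$ be an instance of $\chi$ at level $b$. For almost all $z$,*

$$\Pr\big[g(z)=0\text{ and }g(z^+)=1\ \big|\ z\big]\le m_b^{-1/2}.$$

*Proof of Theorem 3.1.* Apply Proposition 3.4 to $\psi$ with $b=1$. For $z\sim\nu_1$, the probability that $\psi$ is false on $z$ and true on $z^+$ is $o(1)$. By Lemmas 3.2 and 3.3, the same probability for $\varphi_p$ is $1-o(1)$. So the two sentences disagree for every large $\ell$. ∎

### 3.3. Partial planting

Fix a level $b\le d$. We need to plant the $K$ labels a few at a time.

Let $z$ be a state and $\emptyset\ne R\subseteq[K]$. For $j\in R$ choose $u_j\in[m]$ uniformly and independently, and call the slots $(j,u_j)$ *new*. Choose labels $y_j$ for $j\in R$, independently of $u$.

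For each link $c$ and each nonempty set $B$ of new ends of $c$, draw an independent content $z_{c,B}$. It is drawn by the filling rule, for the labels that $c$ has when exactly the ends in $B$ are relabelled by their $y_j$.

For $W\subseteq R$, let $z^W$ arise from $z$ by relabelling the new slots whose sort is in $W$. A link $c$ with a nonempty set $B$ of relabelled ends receives the content $z_{c,B}$. All other links keep their contents. We call $(z^W)_{W\subseteq R}$ a *cube over* $(z,R)$. According to the choice of the labels, the cube is

- *uniform*, if the $y_j$ are independent and uniform in $\mathbb A$;
- *blank*, if all $y_j$ equal $\bot$;
- an *$s$-cube*, for $s\in\mathbb A$, if $y$ is uniform in $\mathbb A^R$ subject to $\sum y_j=s$.

Thus $z^+$ is the state $z^{[K]}$ of a $0$-cube. For $U\subseteq R$, the *$U$-data* are the $u_j,y_j$ with $j\in U$, together with those $z_{c,B}$ in which all sorts of $B$ lie in $U$. They determine the subcube $(z^W)_{W\subseteq U}$. We use two properties of an $s$-cube.

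**(C1)** Let $\emptyset\ne U\subsetneq R$. The subcube on $U$ is uniform. Given the $U$-data, $(z^{U\cup W})_{W\subseteq R\setminus U}$ is an $s'$-cube over $(z^U,R\setminus U)$, where $s'=s-\sum_{j\in U}y_j$.

**(C2)** If $z\sim\nu_b$, then the law of each $z^W$ is at most $2^K|\mathbb A|\cdot\nu_b$.

Property (C1) is immediate from the definition. For (C2), fix $u$. The labels $(y_j)_{j\in W}$ take any given value in $\mathbb A^W$ with probability at most $|\mathbb A|^{1-|W|}$, against $(2|\mathbb A|)^{-|W|}$ under $\nu_b$. The other labels are distributed as under $\nu_b$, and the contents obey the filling rule.

A function $g$ is *critical on* $U$ if $g(z^U)=1$ and $g(z^W)=0$ for all $W\subsetneq U$. If $g(z)=0$ and $g(z^R)=1$, then $g$ is critical on some nonempty $U\subseteq R$.

**Lemma 3.5.** *For every formula there is $\lambda=(\log M)^{O(1)}$, $\lambda\geq1$, such that the following holds for each of its instances $g$, each nonempty $U\subseteq[K]$, and almost all $z$. In a uniform cube over $(z,U)$, and also in a blank one, $g$ is critical on $U$ with probability at most $\lambda m^{-|U|}$.*

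*Proof.* Let $\rho(z)$ be the probability that $g$ is critical on $U$ when the $y_j$ are drawn independently like the labels of $\nu_b$. Uniform and blank cubes arise from this by conditioning on events of probability $2^{-|U|}$. So it suffices to bound $\rho(z)$.

Draw two independent labels for every slot. For every link draw four independent contents by the filling rule, one for each way to select labels for its ends. A vector $\xi$ with one bit per slot then selects a state $z(\xi)$. Let $\xi$ be uniform and put $z=z(\xi)$, so that $z\sim\nu_b$. Given $z$, flipping $\xi$ on the subsets of a random tuple of slots $(j,u_j)_{j\in U}$ produces exactly the cube that defines $\rho(z)$.

Fix the labels and contents, and put $f(\xi)=g(z(\xi))$. By Lemma 3.2 b), every literal depends on at most $K$ bits of $\xi$. For $b<d$ it depends on a single content, hence on two bits.

Let $\Delta$ be the depth of the expanded formula. Put $h=\lceil\log^2M\rceil$ and $\theta=(2c_0h)^{-\Delta}$. Let $S$ contain each slot independently with probability $\theta$, and restrict $f$ by fixing the bits outside $S$ as in $\xi$. Let $F$ be the event that this restriction has no decision tree of depth at most $h$. By Lemma 2.2, $\Pr[F]$ is negligible.

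Let $Z$ count the tuples $u\in[m]^U$ whose slots lie in $S$ and for which $g$ is critical on $U$. Outside $F$ we have $Z\le h^{|U|}$. Indeed, let $J$ be the set of slots of such a tuple, and let $J'\subsetneq J$. Flipping $\xi$ on $J'$ and flipping it on $J$ give different values of $f$. So the path followed by the decision tree on the former input queries a slot of $J\setminus J'$. Starting from $J'=\emptyset$ and adding one such slot at a time, we describe $J$ by $|U|$ numbers in $[h]$.

Since always $Z\le m^K$, it follows that

$$(\theta m)^{|U|}\rho(z)=\mathbb E[Z\mid z]\le h^K+m^K\Pr[F\mid z].$$

The last term is at most $1$ for almost all $z$. We may take $\lambda=(2/\theta)^K(h^K+1)$. ∎

### 3.4. One block at a time

*Proof of Proposition 3.4.* We argue by downward induction on $b$. The plan is as follows.

1. We cut the formula where it starts to avoid the remaining blocks. At most $a-1$ existential quantifiers lie above the cut on any branch.
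2. The induction hypothesis shows that a true gate at the cut tends to stay true when new labels are erased. Such a gate cannot exploit the fact that these labels sum to zero.
3. We bound the probability of being critical from the cut upwards. An OR gate adds up the bounds of its inputs, while an AND gate loses only a polylogarithmic factor. The total is too small by (1).

Fix the instance in the statement, and call it $g_\chi$. Let $\lambda$ be large enough for Lemma 3.5 to apply to all subformulas of $\chi$.

*(The cut.)* If $b=d$, call the literals *terminal*. If $b<d$, write $p^{(b)}=\exists^ap'$, so that $p'$ is the dual of $p^{(b+1)}$ and starts with $\forall$. In this case a subformula is *terminal* if it avoids $p'$ and no subformula above it does. Every branch contains exactly one terminal subformula.

At most $a-1$ existential quantifiers lie strictly above it. This is clear for $b=d$. For $b<d$, suppose that $\exists x\,\chi'$ is the $a$-th one on a branch. Then $\chi'$ avoids $p'$, because $\chi$ avoids $\exists^ap'$. Since $p'$ starts with $\forall$, the formula $\exists x\,\chi'$ also avoids $p'$. So it is not strictly above the terminal subformula.

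Define the *weight* $w$ of a terminal gate to be $1$. Above the cut, let the weight of an OR gate be the sum of the weights of its inputs, and that of an AND gate their maximum. Then

$$w(g_\chi)=O(n^{a-1}).\tag{2}$$

*(Erasing labels.)* Let $b<d$, and let $J$ be a set of at most $K$ slots. To *erase* $J$ in a state $z$, plant independently in the content of every tight link with an end in $J$, and then relabel $J$ by $\bot$.

Call $z$ *stable* if, for every such $J$ and every terminal gate $g$ with $g(z)=1$, erasing $J$ leaves $g$ true with probability at least $1/2$. For $b=d$ we call every state stable.

We claim that almost all states are stable. Fix $g$ and $J$, and condition on the labels of $z$. Let $c_1,\dots,c_L$ be the tight links with an end in $J$. We have $L\le K^2m|T|=O(m^2)$. Let $z_i$ result from planting in the contents of $c_1,\dots,c_i$, and put

$$q_i=\Pr\big[g(z_{i-1})=1,\ g(z_i)=0\ \big|\ z_{i-1}\big].$$

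Given the other contents in $z_{i-1}$, the content of $c_i$ has law $\nu_{b+1}$. As a function of this content, $\neg g$ is an instance at level $b+1$ of a formula avoiding $p^{(b+1)}$. By the induction hypothesis, $q_i\le m_{b+1}^{-1/2}=m^{-3}$ except with negligible probability.

Hence, for almost all $z$,

$$\mathbb E[q_i\mid z]\le m^{-3}+\Pr[q_i>m^{-3}\mid z]\le2m^{-3}\qquad\text{for all }i.$$

For such $z$, erasing $J$ turns $g$ from true to false with probability at most $2Lm^{-3}<1/2$. There are $M^{O(1)}$ pairs $g,J$, so the claim follows.

*(The quantity to bound.)* Call a state *good* if it is stable and satisfies the conclusion of Lemma 3.5 for all gates of $g_\chi$ and all $U$. Almost all states are good.

For a gate $g$, let $P(g,z,R,s)$ be the probability of the following event $\mathcal E$ in an $s$-cube over $(z,R)$:

> all states of the cube are good, and $g$ is critical on $R$.

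This probability is zero unless $z$ is good and $g(z)=0$, so we assume both below. Put

$$\Pi_i(g)=m^i\max_{z,\ s,\ |R|=i}P(g,z,R,s),\qquad\Pi(g)=\max_{1\le i\le K}\Pi_i(g),\qquad\mu=2^{K+1}\lambda .$$

Let $|R|=i$ and $\emptyset\ne U\subsetneq R$. The event $\mathcal E$ implies the corresponding event for the cube over $(z^U,R\setminus U)$. So (C1) gives

$$\Pr[\mathcal E\mid U\text{-data}]\le\Pi_{i-|U|}(g)\,m^{-(i-|U|)}.\tag{3}$$

With the convention $\Pi_0(g)=1$, this also holds for $U=R$.

*(Terminal gates.)* We show that $\Pi_i(g)\le\mu^i$ for terminal $g$.

First let $b=d$, so that $g$ is a literal. If $g$ is critical on $R$, then $g(z^R)\ne g(z^{R\setminus\{j\}})$ for each $j\in R$. These two states have different contents only on links with the end $(j,u_j)$. So every new slot belongs to the set given by Lemma 3.2 b). This has probability at most $m^{-i}$.

Now let $b<d$, and use induction on $i$. We attach to the $s$-cube a second cube $(\hat z^W)_{W\subseteq R}$, with the same new slots and with labels $\bot$. If $z_{c,B}$ was drawn from $\nu_{b+1}$, obtain $\hat z_{c,B}$ by planting in it, using independent randomness. Otherwise put $\hat z_{c,B}=z_{c,B}$.

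Given $u$ and $y$, the contents $\hat z_{c,B}$ are independent with law $\nu_{b+1}^+$. Thus the second cube is a blank cube over $(z,R)$. Given the whole first cube, $\hat z^R$ is distributed as the result of erasing the new slots in $z^R$. On $\mathcal E$, the state $z^R$ is stable and $g(z^R)=1$. Therefore

$$\Pr[\mathcal E]\le2\Pr\big[\mathcal E\text{ and }g(\hat z^R)=1\big].$$

If $g(\hat z^R)=1$, then $g$ is critical in the blank cube on some nonempty $U\subseteq R$. For fixed $U$ this has probability at most $\lambda m^{-|U|}$, because $z$ is good. It is determined by the $U$-data and the independent plantings performed in them. Conditioning on these plantings does not affect (3). Hence

$$\Pr[\mathcal E]\le2\sum_{\emptyset\ne U\subseteq R}\lambda m^{-|U|}\cdot\mu^{i-|U|}m^{-(i-|U|)}\le\mu^im^{-i}.$$

*(OR gates.)* If an OR gate is critical on $R$, then so is one of its inputs. So $\Pi(g)$ is at most the sum of the values of $\Pi$ on the inputs.

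*(AND gates.)* Let $g$ be an AND gate above the cut, and let $\beta$ be the largest value of $\Pi$ on its inputs. Since $g(z)=0$, we can fix an input $g_0$ with $g_0(z)=0$. This choice depends only on $z$. On $\mathcal E$ we have $g_0(z^R)=1$, so $g_0$ is critical on some nonempty $U\subseteq R$.

The case $U=R$ contributes at most $P(g_0,z,R,s)\le\beta m^{-i}$. If $U\ne R$, then the subcube on $U$ is uniform. So $g_0$ is critical on $U$ with probability at most $\lambda m^{-|U|}$, and this event is determined by the $U$-data. Applying (3) to $g$, we obtain

$$\Pi_i(g)\le\beta+2^K\lambda\max_{1\le i'<i}\Pi_{i'}(g),$$

where the second term is absent for $i=1$. Induction on $i$ gives $\Pi_i(g)\le\mu^{i-1}\beta$, and so $\Pi(g)\le\mu^K\beta$.

*(Conclusion.)* The formula has constant depth, so the three cases give $\Pi(g_\chi)\le\mu^{O(1)}w(g_\chi)$. By (1) and (2), for every $z$,

$$P(g_\chi,z,[K],0)\le(\log M)^{O(1)}\,n^{a-1}m^{-K}\le(\log M)^{O(1)}M^{-2}.\tag{4}$$

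Consider a $0$-cube over $(z,[K])$. By (C2) and $|\mathbb A|=M^{O(1)}$, almost every $z$ is good and has the property that the cube contains a state that is not good with probability at most $1/m$. Fix such a $z$.

If $g_\chi(z)=0$ and $g_\chi(z^+)=1$, then $g_\chi$ is critical on some nonempty $U\subseteq[K]$. The proper subsets $U$ have uniform subcubes, and together contribute at most $2^K\lambda/m$. The set $U=[K]$ contributes at most $1/m$ plus the bound (4). The total is $(\log M)^{O(1)}/m$. Since $\log M=O(\log m)$, this is at most $m^{-1/2}$ for large $\ell$. ∎

## 4. Consequences for Prefix Classes

Theorem 3.1 determines all inclusions between prefix classes in the finite. The equivalence of a) and b) below is the finite Grädel–McColm conjecture.

**Corollary 4.1.** *For nonempty prefixes $p$ and $q$ the following are equivalent.*

*a) $p\preceq q$.*

*b) Every sentence of $\mathrm{FO}(p)$ is equivalent on finite digraphs to a sentence of $\mathrm{FO}(q)$.*

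*c) Every sentence of $\mathrm{FO}(p)$ is equivalent on finite digraphs to a prenex sentence with prefix $q$ and some built-in relations.*

*Proof.* Dummy quantifiers give a) ⇒ b), and b) ⇒ c) is trivial. If $p\not\preceq q$, then every prenex sentence with prefix $q$ avoids $p$. So $\varphi_p$ refutes c). ∎

In particular, one missing existential quantifier cannot be made up for by any number of universal ones, wherever they are placed.

Let $\Gamma$ be a nonempty set of prefixes closed under subsequences. Write $\mathrm{FO}\{\Gamma\}$ for the sentences all of whose branch words lie in $\Gamma$. He [7] separated such classes on finite structures, with or without an order. The separation survives any built-in relations.

**Corollary 4.2.** *Let $\Gamma,\Gamma'$ be two such sets with $\Gamma\not\subseteq\Gamma'$. Some prenex sentence of $\mathrm{FO}\{\Gamma\}$ over $\{E\}$ is not equivalent on finite digraphs to any sentence of $\mathrm{FO}\{\Gamma'\}$, whatever built-in relations the latter uses.*

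*Proof.* Take $p\in\Gamma\setminus\Gamma'$, which is necessarily nonempty. Then $\varphi_p\in\mathrm{FO}\{\Gamma\}$. Every sentence of $\mathrm{FO}\{\Gamma'\}$ avoids $p$, because $\Gamma'$ is closed under subsequences. ∎

**Remark 4.3.** Theorem 3.1 does not extend to arbitrary infinitary sentences $\psi$. Each finite digraph is described up to isomorphism by the conjunction of an existential sentence and a universal one. So every isomorphism-closed class of finite digraphs is defined by an infinite disjunction that avoids both $\exists\forall$ and $\forall\exists$.

## 5. Conclusions

On finite digraphs, the subsequence order is the only source of inclusions between first-order prefix classes, and built-in relations create no new ones. The proof charges a formula only for the existential quantifiers above a suitable cut. The universal ones cost a polylogarithmic factor each, which is what allows a bound that is exact to a single quantifier.

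We use loops to recognize the root, and the direction of arcs to tell a node from its children. Without loops, sentences with one quantifier are trivial. We expect this to be the only obstruction.

**Conjecture 5.1.** *For every prefix $p$ of length at least two, Theorem 3.1 holds with simple undirected graphs in place of digraphs.*

It would also be interesting to know whether Theorem 3.1, without built-in relations, extends to infinitary sentences $\psi$ with finitely many variables. Our argument needs formulas of bounded depth and does not cover this case.
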